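# Linewidths from Photon Pairs: Exact and Optimal Parameter Reconstruction from Undersampled Spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a laser scan across a quantum emitter yields only a few photons, line fits fail. The linewidth is then recovered by reproducing this failure in a Monte Carlo model. We show that neither fits nor simulations are needed. On a finite frequency window, the photon pairs of a scan obey an exact identity that contains the linewidth but not the line center, brightness, or background. It gives a closed-form estimator that is consistent at every photon number, even if all three quantities change arbitrarily between scans, with confidence intervals valid for any number of scans. The number of scans it needs is optimal up to a constant factor, and suitable weights attain the information bound at both low and high flux. For 2000 scans of 25 time-tagged photons, the bias is provably below 0.4%, in a regime where more than 2% has been reported for the Monte Carlo method.

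---

Many experiments repeat a weak measurement under conditions that cannot be held fixed. Fitting each repetition gives biased results, while summing the repetitions blurs the signal. In statistics this is the incidental parameter problem [1]. One remedy is to find combinations of the data whose expectation is free of the fluctuating parameters [2]. Such combinations need not exist, and they have to be derived for each model.

Photoluminescence excitation (PLE) spectroscopy of solid-state emitters is a case in point. Spectral diffusion moves the resonance between scans, so the homogeneous linewidth must come from single scans or from heralded protocols [3]. Orphal-Kobin *et al.* [4,5] showed that the median of single-scan fits fails below a mean photon number of $\bar n\approx40$. Their Monte Carlo method (MCM) instead matches the histogram of fitted widths to simulated histograms, and it remains in use for nitrogen-vacancy centers in nanocavities [6]. The MCM needs a correct model of the brightness and background statistics, and it discards scans without three counts in one bin. For 2000 scans and $\bar n<30$, its reported bias exceeds 2% over a broad range of linewidths [5].

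Correlations offer another route. Plakhotnik and Walser averaged the autocorrelations of fast scans to remove spectral diffusion [7], and related ideas apply to ensembles [8,9] and to randomly shifted signals [10]. For untruncated, background-free Cauchy samples, unbiased [11] and pairwise [12] width estimators are known. These approaches rest on the symmetries of a complete line. A finite window breaks them: 8% of a 20 MHz Lorentzian lies outside the 150 MHz window of Ref. [5]. The autocorrelation then depends on the unknown center, both directly and through cross terms with the background.

In this work, we find all pair statistics that eliminate center, brightness, and background exactly on a finite window. We turn them into an estimator with finite-sample guarantees and prove matching lower bounds for arbitrary methods. All results are analytical, and the proofs are in the Supplemental Material.

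A scan visits $M$ fixed frequencies $x$ and records independent Poisson counts $N_x$ with means
$$
\lambda(x)=Af(x)+B,\qquad f(x)=\frac1{(x-\mu)^2+\Gamma^2/4}.\tag{1}
$$
The full width $\Gamma\in[\Gamma_-,\Gamma_+]$, with $\Gamma_->0$, is common to all $k$ scans. The parameters $(A_j,B_j,\mu_j)$ of scan $j$ form an arbitrary unknown sequence, given which the scans are independent.

Write $d=x-y$. We call weights $c(x,y)=-c(y,x)$ *admissible* if
$$
\sum_y c(x,y)\,d^m=0\qquad\text{for }m=0,1,3\text{ and all }x.\tag{2}
$$
These linear conditions involve only the frequency grid. For each scan, form
$$
P=-\sum_{x,y}c\,d^3N_xN_y,\qquad Q=\sum_{x,y}c\,d\,N_xN_y .\tag{3}
$$

**Theorem 1 (pair identity).**

(a) For admissible weights and all $A,B,\mu$,
$$
\langle P\rangle=\Gamma^2\langle Q\rangle .\tag{4}
$$
This also holds conditionally on the total count of the scan.

(b) Conversely, any sum over photon pairs whose mean vanishes on an open set of $(A,B,\mu)$ equals $P-\Gamma^2Q$ for some admissible $c$.

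(c) On any six frequencies, let $\pi(x_i)=\prod_{l\ne i}(x_i-x_l)^{-1}$, and let $\pi=0$ elsewhere. The *six-point weights* $c=-d\,\pi(x)\pi(y)$ are admissible and give $\langle Q\rangle=2A^2\prod_{i=1}^6f(x_i)$, which is positive wherever the line lies.

The linewidth estimator is therefore a ratio,
$$
\boxed{\;\hat\Gamma^2=\sum_{j=1}^kP_j\Big/\sum_{j=1}^kQ_j\;}\tag{5}
$$
clipped to $[0,\Gamma_+^2]$. For six-point weights, the moments $m_l=\sum_x\pi(x)x^lN_x$ give $P=2(m_0m_4-4m_1m_3+3m_2^2)$ and $Q=2(m_1^2-m_0m_2)$. Sums of such weights cover the whole grid.

Equation (4) does not depend on how the weights were chosen. An inaccurate model used to tune them can cost precision, but it cannot shift the limit of Eq. (5) as long as the average of $\langle Q_j\rangle$ stays away from zero.

To describe the dependence on flux, write $(A_j,B_j)=\bar n\,(a_j,b_j)$. Let $(a_j,b_j,\mu_j)$ range over a fixed compact box $K$ with nonempty interior and $a,b>0$. Positive constants $C_i$ depend only on $K$, $\Gamma_\pm$, and the grid.

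**Theorem 2 (confidence intervals and consistency).** Let scan $j$ contain $n_j$ photons, and set $r_j=\lfloor n_j/2\rfloor$ and $\mathcal N=\sum_jr_j$. Multiply fixed admissible weights by $r_j/[n_j(n_j-1)]$ in scan $j$, or by zero if $n_j<2$. Let $W=\max_{x,y}|c\,d|(d^2+\Gamma_+^2)$. For every $k$ and every parameter sequence, with probability at least $1-\delta$,
$$
|\hat\Gamma^2-\Gamma^2|\,\Big|\sum_jQ_j\Big|\le W\sqrt{2\mathcal N\ln(2/\delta)} .\tag{6}
$$
For six-point weights, every sequence in $K$, and $\varepsilon\le1$,
$$
\Pr\big(|\hat\Gamma-\Gamma|>\varepsilon\Gamma\big)\le3\exp\big[-C_1k\,\varepsilon^2\min(\bar n,\bar n^2)\big].\tag{7}
$$
In particular, $\hat\Gamma\to\Gamma$ with probability one for every $\bar n>0$.

There is thus no photon-number threshold. The interval (6) is conservative. For independent, identically distributed scans with $\langle Q\rangle\neq0$, the central limit theorem gives the asymptotic 99% interval
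$$
\hat\Gamma^2\pm2.58\,\Big[\sum_j(P_j-\hat\Gamma^2Q_j)^2\Big]^{1/2}\Big/\Big|\sum_jQ_j\Big| .
$$

The bias decays as $1/k$. Set $U_j=P_j-\Gamma^2Q_j$ and
$$
\sigma_U^2=\frac{\sum_j\operatorname{Var}U_j}{\Gamma^4(\sum_j\langle Q_j\rangle)^2},\qquad
\sigma_Q^2=\frac{\sum_j\operatorname{Var}Q_j}{(\sum_j\langle Q_j\rangle)^2}.
$$
If $R=\Gamma_+^2/\Gamma^2-1\ge1$, then
$$
\frac{|\langle\hat\Gamma\rangle-\Gamma|}{\Gamma}\le\frac s2\,(s+\sigma_U+\sigma_Q),\qquad s=\sigma_U+R\sigma_Q .\tag{8}
$$

We evaluate this bound for parameters taken from Ref. [5]: a 20 MHz line centered in a 150 MHz window, a known mean background of two counts, 25 signal photons on average, and $k=2000$. We use Poisson statistics, time-tagged photons, and $\Gamma_+=40$ MHz. With explicit weights, **the bias is below 0.4%** and the asymptotic standard deviation is 0.87%. The Cramér–Rao bound for an observer who knows the center of every scan is 0.71%.

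We next ask whether any other method could manage with fewer scans.

**Theorem 3 (optimality).**

(a) Let $\varepsilon\le C_2$. Any method that achieves relative error $\varepsilon$ with probability $1-\delta$, for all $\Gamma\in[\Gamma_-,\Gamma_+]$ and all sequences in $K$, needs
$$
k\ge\frac{C_3\ln(1/4\delta)}{\varepsilon^2\min(\bar n,\bar n^2)} .\tag{9}
$$

(b) Let $M\ge7$, and let the scan parameters be drawn independently from an unknown distribution $G$ with a continuous positive density on $K$. Let $I^*$ be the infimum of the single-scan Fisher information over smooth families $(\Gamma+t,G_t)$ through $(\Gamma,G)$. There are weights, computable from the data, for which the asymptotic variance $v$ of $\sqrt k(\hat\Gamma-\Gamma)$ satisfies $vI^*\to1$ as $\bar n\to0$. There are also such weights for $\bar n\to\infty$.

Part (a) matches Eq. (7) at every flux. In part (b), $1/I^*$ is a lower bound on the asymptotic variance of every regular estimator, meaning one whose limit law is stable under $k^{-1/2}$ changes of the parameters [13, Thm. 25.20]. In these two limits, no regular likelihood method or neural network can improve on photon pairs.

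For wide scans with negligible background, the constants can be made explicit at all photon numbers. Let $x_{jp}$ be the detected frequencies, and define $\hat\Gamma$ as the root of the monotone equation
$$
\sum_{j:\,n_j\ge2}\frac1{n_j}\sum_{p\ne q}\left[\frac1{1+4(x_{jp}-x_{jq})^2/\hat\Gamma^2}-\frac13\right]=0 .\tag{10}
$$

**Theorem 4 (wide scans).** Let the window be unbounded and $B=0$. Let the $n_j$ be independent draws from any distribution with finite mean and $\Pr(n\ge2)>0$, independent of the centers. For arbitrary centers, $\sqrt k\ln(\hat\Gamma/\Gamma)$ is asymptotically normal with mean zero and variance
$$
\frac{9}{4\,\langle\max(n-1,0)\rangle}.\tag{11}
$$
No regular estimator has a worst-case variance, over distributions of the center, below $64/81$ of this value.

In effect, each scan spends one photon on its unknown center. The selection rule of Ref. [5] is far more costly.

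**Theorem 5 (cost of rejecting scans).** Suppose scans without three counts in one bin are discarded, and only their number is kept. If $p=\sum_x\lambda(x)^3/6<1$, the Fisher information about $\ln\Gamma$ per recorded scan is at most $p(I_0+9)/(1-p)$. Here $I_0$ is the information before selection, at fixed line area.

At low flux, the MCM as specified in Ref. [5] therefore needs at least of order $\bar n^{-3}$ scans, whereas $\bar n^{-2}$ suffice. For wide background-free scans with bin width $h$, we have $I_0\le\bar n/2$ and $p\le\bar n^3h^2/(4\pi^2\Gamma^2)$. Table I shows the resulting gap.

**Table I.** Scans needed for an asymptotic 99% interval of ±2%, for wide background-free Poisson scans with $\Gamma=20$ MHz and $h=2$ MHz.

| $\bar n$ | 1 | 2 | 3 | 5 |
|---|---|---|---|---|
| Photon pairs, Eq. (11) | $1.0\times10^5$ | $3.3\times10^4$ | $1.8\times10^4$ | $9.3\times10^3$ |
| MCM, lower bound from Theorem 5 | $6.8\times10^6$ | $8.1\times10^5$ | $2.2\times10^5$ | $4.4\times10^4$ |

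These results assume a Lorentzian that is static during one scan and a flat background. The window must not be centered using the photons being analyzed. The pair identity is exact for stepped or time-tagged scans. Integrating a continuous sweep over 2 MHz bins adds a shift that we estimate at 0.3% in the benchmark above. For $\bar n\gtrsim10$ we do not claim a smaller variance than a correctly specified MCM. There the gains are the controlled bias and the independence from a noise model.

In conclusion, the linewidth of an emitter that drifts and blinks between scans follows from a ratio of two quadratic forms in the raw counts. The estimator has rigorous error bars and needs the smallest possible number of scans up to a constant factor. It can be applied to existing PLE records. A test on measured data and an extension to Voigt profiles are natural next steps.

*Data availability.* No experimental or simulated data were generated.

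## References

[1] J. Neyman and E. L. Scott, Econometrica **16**, 1 (1948).
[2] S. Bonhomme, Econometrica **80**, 1337 (2012).
[3] G. L. van de Stolpe *et al.*, npj Quantum Inf. **11**, 31 (2025).
[4] L. Orphal-Kobin *et al.*, Phys. Rev. X **13**, 011042 (2023).
[5] L. Orphal-Kobin, G. Pieplow, A. Gokhale, K. Unterguggenberger, and T. Schröder, arXiv:2501.07951.
[6] A. Gokhale *et al.*, arXiv:2611.23046.
[7] T. Plakhotnik and D. Walser, Phys. Rev. Lett. **80**, 4064 (1998).
[8] X. Brokmann, L. F. Marshall, and M. G. Bawendi, arXiv:0901.4425.
[9] A. Delteil, V. Blondot, S. Buil, and J.-P. Hermier, arXiv:2209.01137.
[10] A. Perry, J. Weed, A. S. Bandeira, P. Rigollet, and A. Singer, arXiv:1707.00943.
[11] P. McCullagh, Ann. Stat. **24**, 787 (1996).
[12] O. Y. Kravchuk and P. K. Pollett, Commun. Stat. Theory Methods **41**, 3621 (2012).
[13] A. W. van der Vaart, *Asymptotic Statistics* (Cambridge University Press, 1998).
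[14] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).
[15] L. P. Hansen, Econometrica **50**, 1029 (1982).

---

# Supplemental Material

## S1. Model

### Notation

Let $\gamma=\Gamma/2$, $u=x-\mu$, and $g=uf$. Let $\mathcal P_m$ denote the polynomials of degree at most $m$. We write $\alpha[F]=\sum_x\alpha(x)F(x)$ and $(\alpha\wedge\beta)(x,y)=\alpha(x)\beta(y)-\beta(x)\alpha(y)$.

The statistic $U=P-\Gamma^2Q$ equals $\sum wN_xN_y$, with the symmetric kernel
$$
w=-c\,d\,(d^2+\Gamma^2).
$$
Let $\mathcal W$ be the space of these kernels for admissible $c$, and write $(wF)(x)=\sum_yw(x,y)F(y)$.

For any symmetric kernel that vanishes on the diagonal, expanding in the independent variables $N_x-\lambda(x)$ gives
$$
\Big\langle\sum wN_xN_y\Big\rangle=\sum w\,\lambda(x)\lambda(y),\qquad
\operatorname{Var}=4\sum_x\lambda\,(w\lambda)^2+2\sum_{x,y}w^2\lambda(x)\lambda(y).\tag{S1}
$$

### Linewidth Identity (Theorem 1)

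(a) With $u'=y-\mu$,
$$
\frac{f(x)+f(y)}{f(x)f(y)}=u^2+u'^2+2\gamma^2,\qquad \frac{g(x)-g(y)}{f(x)f(y)}=d\,(\gamma^2-uu').
$$
Therefore
$$
d\,(d^2+\Gamma^2)f(x)f(y)=d\,[f(x)+f(y)]+2[g(x)-g(y)].\tag{S2}
$$
Summing against an antisymmetric $c$ gives
$$
-\sum wf(x)f(y)=2\sum_xf(x)\sum_yc\,d+4\sum_xg(x)\sum_yc .\tag{S3}
$$
This vanishes by the conditions $m=0,1$. The conditions $m=1,3$ give $w1=0$, which removes the terms in $AB$ and $B^2$. Hence $\langle U\rangle=0$.

Given the total count $n$, the photons are independent with law $\lambda/\sum\lambda$. The conditional mean is thus $n(n-1)\langle U\rangle/(\sum\lambda)^2=0$.

(b) A sum over ordered pairs of distinct photons with symmetric kernel $w$ has mean $\sum w\lambda(x)\lambda(y)$, diagonal included. This is polynomial in $A,B$ and rational in $\mu$, so it vanishes identically.

In the coefficient of $A^2$, only $w(x,x)f(x)^2$ has a double pole at $\mu=x+i\gamma$. So $w(x,x)=0$, and $c=-w/[d(d^2+\Gamma^2)]$ defines antisymmetric weights. The $2M$ functions $\mu\mapsto f(x),g(x)$ are linearly independent, as their poles show. Equation (S3) then forces the conditions $m=0,1$. The coefficient of $AB$ forces $w1=0$, which is the condition $m=3$.

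(c) The functional $\pi$ is a fifth divided difference, so it annihilates $\mathcal P_4$. This gives admissibility. Using $u^2f=1-\gamma^2f$,
$$
\langle Q\rangle=2A^2\big(\pi[uf]^2+\gamma^2\pi[f]^2\big)=2A^2\Big|\sum_i\frac{\pi(x_i)}{z-x_i}\Big|^2,\qquad z=\mu+i\gamma .
$$
The sum is the partial fraction expansion of $\prod_i(z-x_i)^{-1}$. ∎

Two variants of Eq. (4) follow from the same proof.

- If $B$ is known, one may replace $N_x$ by $N_x-B$ and drop the condition $m=3$. In the variance (S1), $w\lambda$ then becomes $A\,wf$.
- For time-tagged sweeps, sums become integrals and $N$ becomes the counting measure of the photons.

## S2. Comparison with the Monte Carlo Method

### Benchmark

We use both variants, in units with $\gamma=1$, so the window is $|u|\le7.5$. The integrals $F_m=\int f^m$ obey
$$
F_0=15,\qquad F_1=2\arctan7.5,\qquad 2mF_{m+1}=(2m-1)F_m+15/57.25^m .
$$
This gives $F_1,\dots,F_4=2.87649,\ 1.56925,\ 1.17808,\ 0.98175$. The parameters are $A=25/F_1=8.691$ and $B=2/15$.

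Take $c=\beta\wedge\alpha$ with
$$
\alpha=(\xi_1-u^2)f^3,\qquad\beta=u(\xi_2-u^2)f^3,
$$
$$
\xi_1=\frac{F_2}{F_3}-1=0.33204,\qquad \xi_2=\frac{F_1-2F_2+F_3}{F_2-F_3}=2.3419 .
$$
Both functions annihilate $1$ and $u$, as required. They are tuned to the nominal line and then held fixed, so Eq. (4) holds for any true center and width.

Let $m_\alpha=\int\alpha f=0.12965$ and $m_\beta=\int u\beta f=0.26495$. With $q=c\,d$, direct integration and Eq. (S5) below give
$$
\langle Q\rangle=2A^2m_\alpha m_\beta=5.189,
$$
$$
qf=m_\alpha u\beta+m_\beta\alpha,\qquad wf=-(1+u^2)(m_\alpha u\beta+3m_\beta\alpha).
$$

All remaining integrals reduce to $H_l=\int u^{2l}f^6\lambda$, which follow from the $F_m$ through $u^2=1/f-1$:
$$
H_0,\dots,H_6=6.2625,\ 0.57140,\ 0.19156,\ 0.13823,\ 0.19777,\ 0.61593,\ 5.0091 .
$$
One finds $\int\lambda(qf)^2=0.05021$ and $\int\lambda(wf)^2=0.6156$. Binomial expansion of $D_m=\iint d^mc^2\lambda(x)\lambda(y)$ gives $D_2=0.9753$, $D_4=1.562$, and $D_6=9.234$. By Eq. (S1),
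$$
\operatorname{Var}Q=4A^2(0.05021)+2D_2=17.12,
$$
$$
\operatorname{Var}U=4A^2(0.6156)+2(D_6+8D_4+16D_2)=260.7 .
$$

For $k=2000$, this gives $\sigma_U=0.0174$ and $\sigma_Q=0.0178$. With $R=3$, Eq. (8) bounds the bias by 0.38%. The asymptotic relative standard deviation is $\sigma_U/2=0.87\%$.

For known center and unknown $A$, the information about $\ln\Gamma$ per scan is $4A(J_4-J_3^2/J_2)=10.0$. Here $J_m=\int f^m/(f+B/A)$ equals $2.693,\ 1.528,\ 1.155$ for $m=2,3,4$. This gives the quoted 0.71%.

### Rejection of Scans (Theorem 5)

At fixed line area, $s_x=\partial\ln\lambda(x)/\partial\ln\Gamma$ obeys $|s_x|\le1$, also after integration over bins. The score is $\mathcal S=\sum_xs_x[N_x-\lambda(x)]$, with mean zero and variance $I_0$.

Let $E$ be the event that a scan is kept. By the Cauchy–Schwarz inequality, the information in the selected data is
$$
\langle\mathcal S^21_E\rangle+\frac{\langle\mathcal S1_E\rangle^2}{1-\Pr E}\le\frac{\langle\mathcal S^21_E\rangle}{1-\Pr E}.
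$$
Now $1_E\le\sum_x\binom{N_x}3$, so $\Pr E\le p$. Shifting the Poisson variable $N_x$ by three gives
$$
\Big\langle\tbinom{N_x}3\mathcal S^2\Big\rangle=\frac{\lambda(x)^3}6\big\langle(\mathcal S+3s_x)^2\big\rangle\le\frac{\lambda(x)^3}6(I_0+9).
$$
Summing over $x$ proves the bound. ∎

The bound treats the scan parameters as known, and hiding them cannot add information. For a normalized Lorentzian $L$, Jensen's inequality gives $\sum\lambda^3\le\bar n^3h^2\int L^3=3\bar n^3h^2/(2\pi^2\Gamma^2)$. Each photon carries information $1/2$ before binning.

Table I uses $k=(2.576/0.02)^2/I$, where $I$ is the information bound or the inverse of Eq. (11). For Poisson scans, $\langle\max(n-1,0)\rangle=\bar n-1+e^{-\bar n}$.

## S3. Statistical Methods

Below, $\eta=(a,b,\mu)$, $\ell=\lambda/\bar n=af+b$, and $\nu=\min(\bar n,\bar n^2)$. The positive constant $C$ may change from line to line.

### Details on Confidence Intervals and Bias

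*Proof of Theorem 2.* Condition on all $n_j$. Following Hoeffding [14], write the rescaled $U_j$ as an average, over orderings of the photons, of sums of $w$ over $r_j$ disjoint pairs. The terms of each sum are independent, centered, and bounded by $W$. Convexity and Hoeffding's lemma give $\langle e^{tU_j}\rangle\le e^{r_jt^2W^2/2}$. Hence
$$
\Pr\Big(\big|\textstyle\sum_jU_j\big|>z\Big)\le2e^{-z^2/(2\mathcal NW^2)} .
$$
Clipping only reduces the error, so Eq. (6) follows.

For six-point weights, Theorem 1(c) and compactness show that $Q_j$ has conditional mean at least $q_0r_j$, with $q_0>0$ independent of $\bar n$. The same argument gives $\sum Q_j\ge q_0\mathcal N/2$, except with probability $e^{-C\mathcal N}$. Take $z=\varepsilon\Gamma^2q_0\mathcal N/2$ and use $|\hat\Gamma-\Gamma|\le|\hat\Gamma^2-\Gamma^2|/\Gamma$. The conditional failure probability is then at most $3e^{-\theta\mathcal N}$, with $\theta=C\varepsilon^2\le1$.

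It remains to average over the counts. Let $n$ be Poisson with mean $\Lambda$, and let $r=\lfloor n/2\rfloor$.

- For $\Lambda\le2$, $\langle e^{-r}\rangle\le1-(1-e^{-1})e^{-2}\Lambda^2/2$.
- For $\Lambda\ge2$, the bound $r\ge(n-1)/2$ gives $\langle e^{-r}\rangle\le e^{1/2-0.39\Lambda}\le e^{-0.14\Lambda}$.

Thus $\langle e^{-\theta r_j}\rangle\le\langle e^{-r_j}\rangle^\theta\le e^{-C\theta\nu}$, which proves Eq. (7). The Borel–Cantelli lemma gives almost sure convergence. ∎

*Proof of Eq. (8).* Set
$$
X=\frac{\hat\Gamma^2}{\Gamma^2}-1,\qquad Y=\frac{\sum U_j}{\Gamma^2\sum\langle Q_j\rangle},\qquad Z=\frac{\sum Q_j}{\sum\langle Q_j\rangle}-1,
$$
with $\hat\Gamma=\Gamma_+$ if $\sum Q_j=0$. Then $X(1+Z)=\vartheta Y$ with $0\le\vartheta\le1$. We have $\vartheta=1$ unless $X\in\{-1,R\}$, so $1-\vartheta\le|X|$.

It follows that $|X|\le|Y|+R|Z|$, and hence $\langle X^2\rangle\le s^2$. Since $\langle Y\rangle=0$,
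$$
|\langle X\rangle|\le\langle|XY|\rangle+\langle|XZ|\rangle\le s(\sigma_U+\sigma_Q).
$$
Finally, $\zeta=\hat\Gamma/\Gamma-1$ obeys $\zeta=(X-\zeta^2)/2$ and $|\zeta|\le|X|$. ∎

### Number of PLE Scans (Theorem 3a)

Let $V$ be the span of the matrices $\ell\otimes\ell$ for $\eta\in K$. By Theorem 1, $\mathcal W$ is the orthogonal complement of $V$ among symmetric matrices.

**Lemma S1.** For $G$ with a positive density on $K$, the map $\phi\mapsto\int\phi\,(1,\ell,\ell\otimes\ell)\,dG$ takes the bounded functions onto $\mathbb R\oplus\mathbb R^M\oplus V$.

*Proof.* A functional that annihilates the range gives a relation $\kappa_0+\kappa[\ell]+\sum w\,\ell(x)\ell(y)=0$ on $K$. Its parts of degree 0, 1, and 2 in $(a,b)$ vanish separately. So $\kappa_0=0$ and $w\perp V$. Also $\kappa=0$, because the functions $\mu\mapsto f(x)$ are independent. ∎

**Lemma S2.** Consider a smooth family $(\Gamma+t,G_t)$ with $G_t=(1+\phi_t)G$, $|\phi_t|\le1/2$, and $\dot\phi_t$ bounded. Let $S=\int\ell\otimes\ell\,dG_t$. Wherever $\int\ell\,dG_t$ is stationary in $t$, the information per scan is
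$$
I=\frac{\bar n^2}2\sum_{x,y}\frac{\dot S_{xy}^2}{S_{xy}}+O(\bar n^3),\qquad\bar n\le1 .\tag{S4}
$$

*Proof.* A record with $n$ photons has probability
$$
p=\bar n^n\int e^{-\bar n\sum\ell}\prod_x\frac{\ell(x)^{N_x}}{N_x!}\,dG_t,
$$
and $I=\sum\dot p^2/p$. For $n=0$ and $n=1$, stationarity gives $\dot p=O(\bar n^2)$, so these records contribute $O(\bar n^3)$. Records with $n=2$ give the leading term. For $n\ge3$, $|\dot p/p|\le Cn$, and these records contribute $O(\bar n^3)$. ∎

*Proof of Theorem 3(a).* For $\varepsilon<1/3$, a successful method distinguishes $\Gamma_-$ from $(1+3\varepsilon)\Gamma_-$ with both error probabilities at most $\delta$. It still does so if the $\eta_j$ are random. If the two single-scan laws have affinity $\rho=\sum\sqrt{pp'}$, the standard testing inequality gives $2\delta\ge\rho^{2k}/2$. It therefore suffices to arrange $\rho\ge e^{-C\varepsilon^2\nu}$.

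For $\bar n\ge1$, fix $\eta$. Then $\rho=\exp[-\frac12\sum(\sqrt\lambda-\sqrt{\lambda'})^2]\ge e^{-C\varepsilon^2\bar n}$.

For $\bar n\le1$, take $G$ uniform on $K$. Choose $\phi_t$ in the span of $1$ and the $\ell(x)$ so that the total mass and the mean spectrum do not depend on $t$. The Gram matrix of these functions is invertible by Lemma S1, so $\phi_t$ is smooth and $\phi_0=0$. Lemma S2 gives $I\le C\bar n^2$ along the path for small $t$. Hence $1-\rho\le t^2\sup I/8\le C\varepsilon^2\bar n^2$, which suffices for small $\varepsilon$. ∎

### Details on Optimal Weights (Theorem 3b)

For independent, identically distributed scans, the delta method gives $v=\langle U^2\rangle/(2\Gamma\langle Q\rangle)^2$. Differentiating Eq. (4) shows that $2\Gamma\langle Q\rangle$ is the derivative of $\langle U\rangle$ with respect to the true width at fixed $w$. Since $v\ge1/I^*$, only the reverse asymptotic inequality is needed.

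*Low flux.* Give the symmetric matrices the norm $\|w\|^2=\sum S_{xy}w(x,y)^2$. Let $w^*$ be the orthogonal projection of the entrywise ratio $\partial_\Gamma S/S$ onto $\mathcal W$. It is nonzero by Theorem 1(c). Equation (S1) gives
$$
1/v=\tfrac12\bar n^2\|w^*\|^2+O(\bar n^3).
$$

With the entrywise product, $Sw^*-\partial_\Gamma S$ annihilates $\mathcal W$, so it lies in $V$. By Lemma S1 there is a family $G_t=(1+t\phi)G$ with a stationary mean spectrum and $\dot S=Sw^*$ at $t=0$. Lemma S2 then gives $I^*\le\frac12\bar n^2\|w^*\|^2+O(\bar n^3)$, as required.

Up to scale, these weights maximize $(\sum c\,d\,S)^2/\|w\|^2$, which is the usual optimal weighting of moment conditions [15]. They depend continuously on $S$ and $\Gamma$. Both can be estimated consistently from a vanishing fraction of the scans, which leaves $v$ unchanged.

*High flux.* Let $\mathcal T=\operatorname{span}\{1,f,uf^2\}$, the span of the derivatives $\partial_\eta\ell$.

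**Lemma S3.** For $M\ge7$, $\{w\ell:w\in\mathcal W\}=\mathcal T^\perp$.

*Proof.* Differentiating $\sum w\,\ell(x)\ell(y)=0$ in $\eta$ shows that $w\ell\in\mathcal T^\perp$. Since $w\ell=a\,wf$, it remains to show that any $F$ orthogonal to all $wf$ lies in $\mathcal T$.

Suppose $\beta$ annihilates $\mathcal P_1$. Divide the cubic $d(d^2+\Gamma^2)$ by $u'^2+\gamma^2$. The quotient is linear in $u'$, and the remainder is $(u^2+\gamma^2)(u-3u')$. Therefore
$$
\sum_y\beta(y)\,d\,(d^2+\Gamma^2)f(y)=\frac{L_\beta(u)}{f(x)},\qquad L_\beta(u)=u\,\beta[f]-3\beta[g].\tag{S5}
$$
If $\alpha$ and $\beta$ annihilate $\mathcal P_3$, then $c=\alpha\wedge\beta$ is admissible and $wf=(\beta L_\alpha-\alpha L_\beta)/f$.

The functions $1,u,u^2,u^3,f,g$ span $f\mathcal P_5$ and are independent on the grid. So $L_\beta$ can be any linear polynomial. Take $\alpha=\kappa/f$ with $\kappa$ annihilating $\mathcal P_5$, so that $L_\alpha=0$. Orthogonality then says that $F/f^2$ and $uF/f^2$ both agree on the grid with elements of $\mathcal P_5$. Since $M\ge7$, this forces $F\in f^2\mathcal P_4$. Modulo $\mathcal T$, we may write $F=t_1g+t_2f^2$.

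The identity $d\,[g(x)f(y)+f(x)g(y)]=f(y)-f(x)$ gives
$$
\sum_xg\,wf=\sum_xf(x)\sum_yc\,d^2 .\tag{S6}
$$
For six-point weights this vanishes. By contrast, $\sum f^2\,wf\ne0$, because $\partial_\Gamma f\propto f^2$ and $\langle Q\rangle>0$. Hence $t_2=0$.

Finally, choose $\kappa$ annihilating $\mathcal P_4$ with $\kappa[f]\ne0$. This is possible because $f$ cannot agree with a quartic at seven points. Choose $\beta_2,\beta_3$ with $\beta_m[x^l]=\delta_{lm}$ for $l\le3$, and set
$$
c=\kappa\wedge\beta_2+3(x\kappa)\wedge\beta_3 .
$$
Then $\sum_yc\,d^m$ equals $0,\,0,\,\kappa(x),\,0$ for $m=0,1,2,3$. So $c$ is admissible and Eq. (S6) equals $\kappa[f]\ne0$. Hence $t_1=0$. ∎

Let $e=(\partial_\Gamma\ell+\tau\cdot\partial_\eta\ell)/\ell$, where $\tau(\eta)$ minimizes $i(\eta)=\sum\ell e^2$. Then $e\in\mathcal T^\perp$ and $\sum e\,\partial_\Gamma\ell=i>0$. By Lemma S3 there are weights with $2w\ell=e$. The linear map $c\mapsto w\ell$ has constant rank $M-3$, so the solution $c(\Gamma,\eta)$ of least norm is continuous and bounded.

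Assign each photon of a scan independently to a pilot sample with probability $\bar n^{-1/2}$. Fit $(\Gamma,\eta)$ to the pilot by least squares over $[\Gamma_-,\Gamma_+]\times K$. Apply the corresponding weights to the remaining photons. These are independent of the pilot, so Eq. (4) stays exact at every flux.

The difference of two spectra (1) has a numerator of degree at most four, so the spectrum on the grid determines all four parameters. The pilot fit therefore converges in probability as $\bar n\to\infty$. Bounded convergence and Eq. (S1) give
$$
\langle U^2\rangle\sim\bar n^3\!\int i\,dG,\qquad2\Gamma\langle Q\rangle\sim\bar n^2\!\int i\,dG,\qquad 1/v\sim\bar n\!\int i\,dG .
$$

For the converse, move $\eta$ to $\eta+t\chi\tau$, where $\chi$ is a smooth cutoff that vanishes near the boundary of $K$. Revealing the original $\eta$ cannot reduce the information. Letting $\chi\uparrow1$ gives $I^*\le\bar n\int i\,dG$. ∎

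### Wide Scans (Theorem 4)

Set $\gamma=1$ and $\psi(d)=(1+d^2)^{-1}-1/3$. For a centered Cauchy variable $X$ of scale $s$,
$$
\Big\langle\frac{t^2}{X^2+t^2}\Big\rangle=\frac t{t+s},\qquad\Big\langle\frac{t^4}{(X^2+t^2)^2}\Big\rangle=\frac{t(2t+s)}{2(t+s)^2}.
$$
A photon difference has scale 2, so $\langle\psi\rangle=0$ and $\langle\psi^2\rangle=1/9$. Averaging $\psi$ over one photon gives $2/(u^2+4)-1/3$, whose variance is $1/36$. A scan with $n\ge2$ photons thus contributes to Eq. (10) a centered term with variance
$$
\frac1{n^2}\left[\frac{2n(n-1)}9+\frac{4n(n-1)(n-2)}{36}\right]=\frac{n-1}9 .
$$
Its derivative in $\ln\hat\Gamma$ is bounded by $n$ and has mean $2(n-1)/9$ at the true width. Monotonicity and the law of large numbers give consistency. The central limit theorem and linearization then give Eq. (11).

For the lower bound, draw the centers from a Cauchy density $G_L$ of scale $L\ge1$. One photon carries information $1/[2(L+1)^2]$ about $\ln\Gamma$, which vanishes as $L\to\infty$.

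For $n\ge2$, the score is the posterior mean of the known-center score $\mathcal S$, and $|\mathcal S|\le n$. The posterior density of $t=\mu-x_1$ is proportional to
$$
\frac{G_L(x_1+t)}{G_L(x_1)}\prod_p\frac1{1+(x_p-x_1-t)^2}.
$$
The first factor is at most $2(1+t^2)$ and tends to 1 uniformly in $x_1$. The product decays at least as $t^{-4}$. By dominated convergence, the information tends to $I_n=\langle\langle\mathcal S|D\rangle^2\rangle$, where $D$ denotes the photon differences. The information is always at most $n/2$, so the limit commutes with the average over $n$.

For $n=2$, $D$ is a Cauchy variable, so $I_2=1/2$. For $n\ge3$, write $u_p=\tan(\varphi_p/2)$, with the $\varphi_p$ independent and uniform. Then $\mathcal S=-\sum_p\cos\varphi_p$. Define
$$
T=\frac{\partial_\mu^2\prod_pf(x_p)}{\prod_pf(x_p)}=-\sum_p(\cos\varphi_p+\cos2\varphi_p)+\sum_{p\ne q}\sin\varphi_p\sin\varphi_q .
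$$
Integration over $\mu$ shows that $\langle T|D\rangle=0$. Also $\langle\mathcal S^2\rangle=\langle\mathcal ST\rangle=n/2$ and $\langle T^2\rangle=n(n+1)/2$. Hence
$$
I_n\le\min_t\langle(\mathcal S-tT)^2\rangle=\frac{n^2}{2(n+1)} .
$$
The ratio of $I_n$ to $4(n-1)/9$ is $9/8$ for $n=2$. For $n\ge3$ it is at most $9n^2/[8(n^2-1)]\le81/64$. Averaging over $n$ and applying the information bound completes the proof. ∎

### Comment on Binning

The numbers in this comment are leading-order estimates, and no theorem relies on them. Integrating a continuous sweep over bins of width $h$ replaces $f$ by $f+h^2f''/24+O(h^4)$. This adds $(A^2h^2/12)\sum f''\,wf$ to $\langle U\rangle$.

For the benchmark weights, $\int f''\,wf=0.43$. Dividing the added term by $2\Gamma^2\langle Q\rangle$ gives a relative linewidth shift of 0.26% at $h=2$ MHz. Stepping the laser or keeping the time tags removes this shift.
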